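\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ccG}{\mathscr{G}}
\newcommand{\ccH}{\mathscr{H}}
\newcommand{\ccN}{\mathscr{N}}
\newcommand{\ccP}{\mathscr{P}}
\newcommand{\ccQ}{\mathscr{Q}}
\newcommand{\ccS}{\mathscr{S}}
\newcommand{\ccX}{\mathscr{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gth}{\operatorname{girth}}
\newcommand{\RP}{\mathrm{R}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{A short proof of the girth Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher and R\"odl proved that every linear hypergraph has a Ramsey hypergraph
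of the same girth in which all small sets of copies extend to forests. We give
a short proof of the strongest form of their result, assuming only the theorems
of Ramsey and of Hales and Jewett.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vertex colourings}

All hypergraphs in this article are finite and $k$-uniform for some $k\ge 2$,
and an edge is also regarded as a hypergraph with one edge. A \emph{cycle} of
length $s\ge 2$ in a family of hypergraphs is a cyclic sequence
$Y_1v_1\ldots Y_sv_s$ of distinct members~$Y_t$ and distinct vertices
$v_t\in V(Y_t)\cap V(Y_{t+1})$, the \emph{connectors}. The family has
\emph{girth greater than $g$} if it contains no cycle of length at most~$g$.
We write $\gth(H)>g$ if this holds for the edges of $H$, and we call $H$
\emph{linear} if $\gth(H)>2$.

Erd\H{o}s and Hajnal~\cite{EH} found hypergraphs of arbitrarily large girth in
which every colouring of the vertices with a given number of colours produces a
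monochromatic edge. Thus a Ramsey property for vertex colourings is compatible
with looking locally like a forest.

\subsection{Edge colourings}

The corresponding problem for edge colourings is much harder. For a family
$\ccH$ of copies of $F$ in $H$ we write $\ccH\lra(F)_r$ if every $r$-colouring
of $E(H)$ makes some member of $\ccH$ monochromatic. The set of all induced
copies of $F$ in $H$ is denoted by $\binom HF$, and $H\lra(F)_r$ stands for
$\binom HF\lra(F)_r$. The three theorems below are due to Reiher and
R\"odl~\cite[Theorems 1.4, 1.6, and 13.12]{RR}.

\begin{thm}\label{thm:girth}
If $g\ge 2$, $\gth(F)>g$, and $r\ge 1$, then some hypergraph $H$ satisfies
$\gth(H)>g$ and $H\lra(F)_r$.
\end{thm}

The local structure that can be achieved is described by the following notion.

\begin{dfn}\label{dfn:forest}
A family of linear $k$-uniform hypergraphs is a \emph{forest} if its members can
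be listed as $Y_1,\dots,Y_s$ so that each of the sets
$z_j=V(Y_j)\cap\bigcup_{i<j}V(Y_i)$ either has at most one element, or is an
edge of $Y_j$ and of some $Y_i$ with $i<j$.
\end{dfn}

\begin{thm}\label{thm:local}
If $F$ is linear and $r,n\ge 1$, then there is a linear hypergraph $H\lra(F)_r$
each of whose induced subhypergraphs on at most $n$ vertices is an induced
subhypergraph of the union of a forest of copies of $F$.
\end{thm}

Both statements follow from the next one, whose case $g=2$ contains the main
result~\cite[Theorem 1.7]{RR} of that work.

\begin{thm}\label{thm:main}
Let $g\ge 2$, $\gth(F)>g$, and $r,n\ge 1$. There are a hypergraph $H$ with
$\gth(H)>g$ and a set $\ccH\subseteq\binom HF$ with $\ccH\lra(F)_r$ having the
following property. Whenever $\ccN\subseteq\ccH\cup E(H)$ and
$2\le|\ccN|\le n$, there is a set $\ccX\subseteq\ccH$ such that $\ccN\cup\ccX$
is a forest and
\[
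	|\ccX|\le\frac{|\ccN|-2}{g-1}\,.
\]
\end{thm}

Before~\cite{RR}, Ne\v{s}et\v{r}il and R\"odl~\cite{NR87} had settled small
values of $g$ in Theorem~\ref{thm:girth}, and R\"odl and
Ruci\'nski~\cite{RRu} had treated graph cycles. The history is surveyed
in~\cite{R}, and recent applications can be found in~\cite{BKT,RRS}. We know of
no proof of the general case other than the original one, which is very long.

The purpose of this article is to give a short proof of Theorem~\ref{thm:main}.
It quotes no result from~\cite{RR}, but it owes much to that work. Trains, the
way in which they gain girth, and the induction scheme are ideas of Reiher and
R\"odl. The partite construction and the extension process go back to
Ne\v{s}et\v{r}il and R\"odl~\cite{NR81,NR87}. What is new is the statement
carried through the induction. It rests on a property that we call
\emph{stability}, which makes the analysis of cycles of copies occupying much
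of~\cite{RR} unnecessary.

\subsection*{Organisation}
Section~\ref{sec:overview} is an informal outline.
Sections~\ref{sec:pc}--\ref{sec:stable} recall the partite construction and
study its effect on forests and on stability. The induction is set up in
Section~\ref{sec:trains}, its two steps are carried out in
Sections~\ref{sec:ext} and~\ref{sec:raise}, and the theorems are deduced in
Section~\ref{sec:last}.

\section{Overview}\label{sec:overview}

A partite construction reduces a Ramsey problem for $F$ to Ramsey problems for
certain $k$-partite hypergraphs, its constituents. If it is run over a linear
hypergraph, then each constituent is assembled from copies of an earlier one,
glued along a single vertex class. So its edges are grouped into a hierarchy of
wagons, and such a hypergraph is called a train. If the wagons on every level
have girth greater than $g$, then the edges have girth greater than $g+1$.
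This is the source of progress. Conversely, a level can be removed from a train
by treating its smallest nontrivial wagons as edges of a hypergraph of higher
uniformity.

The price is that every partite construction along the way has to preserve the
girth of the wagons. Reiher and R\"odl achieve this by describing which cycles
of copies, with vertices, edges, or wagons as connectors, a Ramsey system may
contain. They develop one theory of such cycles for edges and another for
wagons, and trace them through each construction~\cite[\S\S4, 5, 8, 9]{RR}.

We describe no such cycles. Instead we look at the incidence graph between
vertices and wagons, and we call a system of copies stable if the following
holds: \emph{however the incidence graphs of the copies are enlarged, each on
its own and without acquiring a short cycle, no short cycle appears in the
union.} An amalgamation is one such enlargement, and two enlargements in
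succession form an enlargement. Hence partite constructions preserve stability
for a formal reason. Moreover, turning wagons into edges merely attaches leaves
to the incidence graph, which is harmless as well.

It remains to create stability in the first place. Here the key observation is
that forests tolerate all \emph{induced} enlargements, and that only induced
enlargements of a constituent can occur in a picture. So on the level of edges
we can work with Definition~\ref{dfn:forest} throughout.

\section{The partite construction}\label{sec:pc}

Until Section~\ref{sec:last}, hypergraphs have at least one edge and no isolated
vertices. In particular, a subhypergraph is determined by its edges.

A \emph{system} of copies of $F$ is a pair $(H,\ccH)$, where $\ccH$ is an
indexed family of subhypergraphs of $H$ whose union is $H$, each equipped with
an isomorphism from~$F$. Copies with different indices count as different, even
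if they coincide. We do not require copies to be induced, as this will be
automatic in the end. If $\ccH\lra(F)_r$ for the number of colours under
discussion, we speak of a \emph{Ramsey system}.

Vertices will often carry \emph{classes} from a finite set $I$, and then
isomorphisms have to respect them. A hypergraph is \emph{partite} if each edge
has exactly one vertex of each class.

\subsection{Two Ramsey systems}

Ramsey's theorem~\cite{Ramsey} says that for all $k,p,r$ there is an integer
$q$ such that every $r$-colouring of the $k$-subsets of $[q]$ is constant on
the $k$-subsets of some $p$-set. Thus if $V(F)$ is ordered and $q$ is large,
the images of $F$ under all increasing maps $V(F)\to[q]$ form a Ramsey system.
We call it the \emph{ordered system} for~$F$.

A \emph{line} in a power $E^d$ of a finite set $E$ is obtained by fixing the
entries outside a nonempty set of moving coordinates, and letting a common
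entry in the moving coordinates range over $E$. The Hales--Jewett
theorem~\cite{HJ} says that if $d$ is large in terms of $|E|$ and $r$, then
every $r$-colouring of $E^d$ has a monochromatic line.

Let $F$ be partite and linear with vertex classes $V_i$. The partite hypergraph
$F^d$ has the vertex classes $V_i^d$ and one edge for every
$(f_1,\dots,f_d)\in E(F)^d$, whose vertex of class~$i$ lists the vertices of
class $i$ in $f_1,\dots,f_d$. Every line defines an embedding
$\xi\colon F\to F^d$. The entry of $\xi(v)$ in a moving coordinate is $v$, and
in any other coordinate it is the vertex of the fixed edge that has the same
class as $v$. For large $d$ these embeddings form a Ramsey system, the
\emph{Hales--Jewett system} for $F$.

\begin{fact}\label{f:HJ}
The Hales--Jewett system has the following properties.
\begin{enumerate}
\item[(a)] If two distinct edges of $F^d$ meet in all classes of a set
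	$J\subseteq I$, then so do two distinct edges of $F$. In particular, $F^d$
	is linear.
\item[(b)] An edge of $F^d$ having two vertices in a copy belongs to that copy.
\item[(c)] If $V_i$ is ordered and $V_i^d$ is ordered lexicographically, then
	every embedding $\xi$ is increasing on $V_i$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a) look at a coordinate in which the edges differ, and for (c) at the
first moving coordinate. If the edge $(f_1,\dots,f_d)$ contains $\xi(u)$ and
$\xi(v)$, where $u\ne v$, then by linearity $f_j$ is the unique edge through
$u$ and $v$ in every moving coordinate, and it is the fixed edge elsewhere.
This proves (b).
\end{proof}

\subsection{Pictures}

Fix a Ramsey system $(G,\ccG)$ for $F$. A \emph{picture} over it is a system
$(\Pi,\ccP)$ of copies of $F$ with a \emph{projection}
$\psi\colon V(\Pi)\to V(G)$ that maps every copy in~$\ccP$ isomorphically onto
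a copy in $\ccG$, respecting the isomorphisms from $F$. For $e\in E(G)$ the
edges projected onto $e$ form the \emph{constituent} $\Pi^e$. It is partite if
we take $\psi(v)\in e$ as the class of~$v$. \emph{Picture zero} consists of
disjoint copies of $F$, one above each member of~$\ccG$.

Given a partite system $(H,\ccH)$ of copies of $\Pi^e$, extend every $B\in\ccH$
to a copy $(\Pi_B,\ccP_B)$ of the picture, using new vertices for each $B$.
The union $\Sigma$ of these \emph{standard copies}, with the disjoint union
$\ccQ$ of the families $\ccP_B$, is again a picture. We write
\begin{equation}\label{eq:am}
	(\Sigma,\ccQ)=(\Pi,\ccP)*(H,\ccH)
\end{equation}
for this \emph{amalgamation over $e$}. The vertices and edges that $\Pi_B$
shares with $H$ are those of~$B$, and different standard copies share nothing
outside $H$.

In a \emph{partite construction} one lists $E(G)=\{e_1,\dots,e_\ell\}$, starts
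with picture zero $(\Pi_0,\ccP_0)$, and forms
\[
	(\Pi_\beta,\ccP_\beta)=(\Pi_{\beta-1},\ccP_{\beta-1})*(H_\beta,\ccH_\beta)
	\qquad (\beta=1,\dots,\ell)\,,
\]
where $(H_\beta,\ccH_\beta)$ is any partite Ramsey system for the constituent
of $\Pi_{\beta-1}$ over $e_\beta$.

The last picture is a Ramsey system for $F$. Indeed, given a colouring of
$\Pi_\ell$, we can pass to a standard copy of $\Pi_{\ell-1}$ that is
monochromatic over $e_\ell$, and continue in this way down to a copy of picture
zero with monochromatic constituents. This induces a colouring of $G$, and a
monochromatic member of $\ccG$ lifts to a monochromatic copy of~$F$.

\section{Forests}\label{sec:forests}

\subsection{Join trees}

The following description of forests is borrowed from the theory of acyclic
hypergraphs~\cite{BFMY}. A \emph{join tree} of a family $\ccN$ is a tree
on $\ccN$ such that
\begin{itemize}
\item the members containing any given vertex span a subtree, and
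\item the common vertices of two adjacent members, if there are at least two,
	form an edge of both.
\end{itemize}
A nonempty family of linear $k$-uniform hypergraphs is a forest if and only if
it has a join tree. In one direction, attach $Y_j$ to an earlier member
containing $z_j$, as an edge if $|z_j|\ge 2$. In the other, list the members so
that every initial segment spans a subtree.

\begin{fact}\label{f:cycle}
Let $\ccN$ be a forest.
\begin{enumerate}
\item[(a)] If two members have at least two common vertices, then these form
	an edge of both.
\item[(b)] For every cycle $Y_1v_1\ldots Y_sv_s$ in $\ccN$ there is an index
	$t$ such that some member of~$\ccN$ contains $v_{t-1}$, $v_t$, and $v_{t+1}$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), consider the path between the two members in a join tree. Consecutive
members on it share an edge containing the common vertices, and by linearity
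this is always the same edge. For (b), root the tree, let $T_t$ be the subtree
belonging to $v_t$, and choose $t$ so that the top of $T_t$ is as far from the
root as possible. Since $T_{t-1}$ and $T_{t+1}$ meet $T_t$, they contain its
top.
\end{proof}

\begin{fact}\label{f:glue}
Suppose that all vertices occurring in both families $\ccN_1$ and $\ccN_2$ lie
in a set~$z$. The two families together form a forest if
\begin{enumerate}
\item[(a)] $|z|\le 1$ and both are forests, or
\item[(b)] $z$ is an edge and both become forests when $z$ is added as a new
	member.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), connect two join trees at members containing the common vertex, or
arbitrarily if there is none. For (b), identify the nodes $z$ of two join
trees. This gives a join tree $T$, from which we still have to remove $z$.
If a neighbour of $z$ has $z$ as an edge, contract $z$ into that neighbour.
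Otherwise every neighbour meets $z$ in at most one vertex. Then each component
of $T-z$ is a forest sharing at most one vertex with the union of the others,
and (a) applies repeatedly.
\end{proof}

A \emph{selection} from a system $(H,\ccH)$ is a family consisting of some
copies from $\ccH$, each taken at most once, and some edges of $H$, which may
be repeated.

\begin{dfn}
A system of copies of a linear hypergraph is \emph{$(n,\gamma)$-arboreal},
where $\gamma\ge 0$, if every selection with $s\in[2,n]$ members can be turned
into a forest by adding at most $\gamma(s-2)$ further copies from the system.
For $\gamma=0$ we say \emph{$n$-arboreal}.
\end{dfn}

For $n=1$ the condition is empty. Notice that if $\gth(H)>n$, then any $n$
edges of $H$ form a forest. Indeed, the distinct ones have an acyclic incidence
graph, and repetitions can be listed last.

\begin{fact}\label{f:arb}
If $(H,\ccH)$ is $n$-arboreal, then $\gth(H)>n$. If $H$ is also partite, then
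$\ccH$ has no cycle of length at most $n$ whose connectors all have the same
class.
\end{fact}

\begin{proof}
The members of a cycle of either kind would form a forest. By
Fact~\ref{f:cycle}(b) one of them shares two connectors with $Y_t$ and two with
$Y_{t+1}$. So two different members share two connectors, and by
Fact~\ref{f:cycle}(a) they have a common edge through them. This is impossible
for distinct edges, and also for connectors of the same class.
\end{proof}

\subsection{Forests in partite constructions}

The next two lemmata adapt the arguments of~\cite[\S5.2 and \S13.2]{RR}.

\begin{lemma}\label{lem:zero}
If $g\ge 2$ and $\gth(F)>g$, then picture zero is
$\bigl(n,\frac1{g-1}\bigr)$-arboreal for every $n$. In particular, it is
$g$-arboreal.
\end{lemma}

\begin{proof}
Given a selection with $s\ge 2$ members, add every missing copy from which more
than $g$ edges have been selected. Inside each copy we now have either at most
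$g$ edges, or the copy itself and some of its edges. So we obtain a forest.
If $p\ge 1$ copies were added, then $p(g-1)\le s-2p\le s-2$.
\end{proof}

\begin{lemma}\label{lem:arb}
Let $n\ge 2$ and suppose that the picture $(\Pi,\ccP)$ in~\eqref{eq:am} is
$(n,\gamma)$-arboreal. Then so is $(\Sigma,\ccQ)$, provided that
\begin{enumerate}
\item[(a)] $(H,\ccH)$ is $n$-arboreal, or
\item[(b)] $(H,\ccH)$ is $(n-1)$-arboreal, $\gth(H)>n$, and $(G,\ccG)$ is a
	Hales--Jewett system.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ccN$ be a selection from $(\Sigma,\ccQ)$ with $2\le|\ccN|\le n$. Assign
to each member a \emph{home} $B\in\ccH$ such that it is a copy in $\ccP_B$ or
an edge of $\Pi_B$, and let $\ccS$ be the set of homes. We prove the following
by induction on $|\ccS|$.

\begin{quote}\it
If $\ccS$ is a forest, then $\ccN$ can be completed to a forest by at most
$\gamma(|\ccN|-2)$ copies from $\bigcup_{B\in\ccS}\ccP_B$.
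\end{quote}

For $|\ccS|=1$ this is the assumption on $\Pi$. Otherwise let $B$ be a leaf of
a join tree of~$\ccS$, let $B'$ be its neighbour, and put $z=V(B)\cap V(B')$.
Split $\ccN$ into the family $\ccN_1$ of members with home $B$ and the rest
$\ccN_2$. Both are nonempty, and $\Pi_B$ meets the standard copies of the other
homes only within $z$.

If $z$ is a common edge of $B$ and $B'$, add it to $\ccN_1$ with home $B$ and to
$\ccN_2$ with home~$B'$. The resulting selections have between $2$ and $n$
members, so by induction they can be completed with at most
$\gamma(|\ccN_1|-1)$ and $\gamma(|\ccN_2|-1)$ copies. If $|z|\le 1$, complete
$\ccN_1$ and $\ccN_2$ themselves. The same bounds hold, since a single member
needs no completion. In both cases Fact~\ref{f:glue} finishes the induction.

This proves the lemma unless we are in case (b) and $\ccN$ has $n$ members with
different homes. Then distinct members meet only inside $H$. By
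Fact~\ref{f:HJ}(a),(b) and the injectivity of $\psi$ on each member $Y$, the set
$f_Y=V(Y)\cap V(H)$ either has at most one element or is an edge of both $Y$
and $H$. Owing to $\gth(H)>n$, the edges among the sets $f_Y$ form a forest.
List the corresponding members $Y$ in the same order, followed by all other
members. This shows that $\ccN$ is a forest.
\end{proof}

\section{Stability}\label{sec:stable}

\subsection{Enlargements}

Suppose that the edges of $H$ are partitioned into subhypergraphs called
\emph{wagons}. The \emph{incidence graph} $\Gamma(H)$ is the bipartite graph
joining every wagon to its vertices. To avoid confusion we speak of its
\emph{nodes} and \emph{links}. The wagons have girth greater than $g$ if and
only if $\Gamma(H)$ has girth greater than $2g$. Two parallel links will count
as a cycle of length~$2$.

A subhypergraph $B$ of $H$ inherits a partition into wagons. We identify each of
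them with the wagon of $H$ containing it, so that $\Gamma(B)$ is a subgraph of
$\Gamma(H)$.

\begin{dfn}
Let $(H,\ccH)$ be a system whose wagons have girth greater than $g\ge 2$.
A \emph{$g$-enlargement} assigns to every $B\in\ccH$ a bipartite graph
$\Gamma^*(B)$ of girth greater than $2g$, obtained from $\Gamma(B)$ by adding
\emph{new} nodes to its two sides and \emph{new} links between the sides.
Its \emph{sum} is the multigraph consisting of $\Gamma(H)$ and all new nodes
and links. Here the new nodes and links of each $B$ are distinct from those of
the other copies and from those of $\Gamma(H)$. The system is
\emph{$g$-stable} if the sum of every $g$-enlargement has girth greater
than~$2g$.
\end{dfn}

A new link may join two nodes of $\Gamma(B)$. If this never happens, the
enlargement is called \emph{induced}.

\begin{lemma}\label{lem:induced}
If $(H,\ccH)$ is $g$-arboreal and its wagons are single edges, then the sum of
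every induced $g$-enlargement has girth greater than $2g$.
\end{lemma}

\begin{proof}
For an edge $f$ of $H$ let $\Gamma^*(f)$ be the star joining $f$ to its
vertices. Every new link has a new end, so the sum has no parallel links.
Assume that it contains a cycle $w_1v_1\ldots w_sv_s$ with $s\le g$, where the
nodes $w_t$ are on the side of the edges. If $w_t$ or $v_t$ is new, let $Y_t$
be the copy to which it was added. This is unambiguous, because $w_t$ and $v_t$
are adjacent. Otherwise let $Y_t$ be the edge $w_t$.

A link with a new end $w_t$ or $v_t$ lies in $\Gamma^*(Y_t)$. If $w_t$ is not
new, then it is an edge of~$Y_t$, so $\Gamma^*(Y_t)$ contains all links of
$\Gamma(H)$ at $w_t$. Thus the cycle lies in $\bigcup_t\Gamma^*(Y_t)$.

There are at most $g$ different $Y_t$, so they form a forest. Hence the graphs
$\Gamma^*(Y_t)$ can be listed so that each meets the union of its predecessors
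in at most one node or in a common star. Gluing at a node creates no cycle.
So it suffices to show that if two bipartite graphs $\Delta_1$, $\Delta_2$ of
girth greater than $2g$ meet in a star $S$, then their union has girth greater
than~$2g$. As $S$ is induced in both, a cycle contained in neither has nodes in
$\Delta_1-S$ and in $\Delta_2-S$. It therefore consists of a path through
$\Delta_1-S$ between two nodes of $S$, and at least two further links.
Replacing those links by a path of length at most $2$ in $S$ gives a cycle in
$\Delta_1$ that is no longer.
\end{proof}

\subsection{Stability in partite constructions}\label{subsec:wag}

Suppose that in~\eqref{eq:am} both $\Pi$ and $H$ have wagons, and that $\Pi_B$
and $H$ induce the same partition on $B$ for every $B\in\ccH$. The wagons
of~$\Sigma$ are formed by uniting each wagon of $H$ with all wagons of standard
copies that share an edge with it. All other wagons of standard copies remain
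as they are. This partition induces the given ones on $H$ and on every $\Pi_B$.
The next lemma is the centre of the proof.

\begin{lemma}\label{lem:stable}
If $(\Pi,\ccP)$ is $g$-stable, then so is $(\Sigma,\ccQ)$, provided that
\begin{enumerate}
\item[(a)] $(H,\ccH)$ is $g$-stable, or
\item[(b)] $(H,\ccH)$ is $g$-arboreal and all wagons are single edges.
\end{enumerate}
Moreover, a vertex and a wagon that are incident in two different standard
copies $\Pi_B$ and~$\Pi_{B'}$ are then incident in $B$ and in $B'$.
\end{lemma}

\begin{proof}
Enlarge the incidence graphs of the copies in $\ccQ$ to bipartite graphs of
girth greater than $2g$. For $B\in\ccH$ let $\Gamma^*(B)$ be the sum of the
resulting $g$-enlargement of $(\Pi_B,\ccP_B)$. It contains $\Gamma(B)$, and by
the stability of $\Pi$ its girth exceeds $2g$. So we have a $g$-enlargement of
$(H,\ccH)$. Call its sum $\Delta$.

We claim that $\Delta$ has girth greater than $2g$. In case (a) this is the
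assumption. In case~(b) it follows from Lemma~\ref{lem:induced} once we know
that $\Gamma(B)$ is induced in $\Gamma^*(B)$. A link of $\Gamma^*(B)$ between
$v\in V(B)$ and $f\in E(B)$ that is missing from $\Gamma(B)$ satisfies
$v\notin f$. So it must have been added to a copy of $F$ containing both $v$
and~$f$. But $\psi(v)\in e=\psi(f)$ and $\psi$ is injective on that copy, which
gives the contradiction $v\in f$.

In particular, $\Delta$ has no parallel links. So a link of $\Gamma(\Pi_B)$
outside $\Gamma(B)$ occurs in no other standard copy, which is the last
assertion. It also follows that the graphs $\Gamma(\Pi_B)$ together form
exactly $\Gamma(\Sigma)$ inside $\Delta$. Hence $\Delta$ is the sum of the
enlargement we started with.
\end{proof}

\section{Trains}\label{sec:trains}

\subsection{Wagons on several levels}

A \emph{chain of height $m\ge 1$} on a hypergraph is a sequence
$\cW_0,\dots,\cW_m$ of partitions of its edges, each refining the next, such
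that $\cW_0$ consists of single edges and $\cW_m$ has only one part. The parts
of $\cW_\mu$ are the \emph{$\mu$-wagons}, and $\Gamma_\mu$ denotes their
incidence graph. The following is a variant of the trains of~\cite[\S10]{RR}.

\begin{dfn}
Let $\vec g=(g_0,\dots,g_{m-1})$ consist of integers $g_\mu\ge 2$, and let
$A_0,\dots,A_{m-1}\subseteq I$. A \emph{$\vec g$-train} with \emph{parameter}
$(A_0,\dots,A_{m-1})$ is a hypergraph with classes from $I$ and a chain of
height $m$ such that for every \emph{level} $\mu<m$
\begin{enumerate}
\item[(T1)] the $\mu$-wagons have girth greater than $g_\mu$, and
\item[(T2)] two distinct $\mu$-wagons in the same $(\mu+1)$-wagon share only
	vertices whose class is in $A_\mu$.
\end{enumerate}
\end{dfn}

Trains need not be partite. Both conditions pass to subhypergraphs. They also
pass to disjoint unions, in which we unite the $m$-wagons and keep all other
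wagons separate.

\begin{fact}\label{f:lift}
In a chain of height $m$, every cycle of $\mu$-wagons gives rise, for some
$\nu\in[\mu,m)$, to a cycle of $\nu$-wagons that lies in one $(\nu+1)$-wagon
and uses only connectors of the given cycle.
\end{fact}

\begin{proof}
Let $\nu$ be maximal such that the cycle does not lie in one $\nu$-wagon.
Replace each of its members by the $\nu$-wagon containing it, and merge equal
consecutive wagons, discarding the connector between them. What remains is a
nontrivial closed walk in $\Gamma_\nu$ that repeats no link, so it contains a
cycle.
\end{proof}

\subsection{Sound systems}

\begin{dfn}
A system $(H,\ccH)$ of copies of a $\vec g$-train $F$ of height $m$ is
\emph{sound} if $H$ carries classes and a chain of height $m$ such that
\begin{itemize}
\item the copies inherit from $H$ the classes and the chain of $F$,
\item $H$ satisfies (T2) on all levels, with the parameter of $F$, and
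\item for $1\le\mu<m$ the system is $g_\mu$-stable with respect to its
	$\mu$-wagons.
\end{itemize}
\end{dfn}

If in addition $\gth(H)>g_0$, then $H$ is itself a $\vec g$-train. Picture
zero, being a disjoint union, is sound and also $g_0$-stable with respect to
its edges.

\begin{lemma}\label{lem:sound}
If $(\Pi,\ccP)$ and $(H,\ccH)$ in~\eqref{eq:am} are sound, with the same
sequence $\vec g$ and the same parameter, then $(\Sigma,\ccQ)$ is sound.
\end{lemma}

\begin{proof}
Applying the rule of \S\ref{subsec:wag} to each partition gives a chain on
$\Sigma$, and Lemma~\ref{lem:stable}(a) yields the required stability. For
(T2) consider two edges $f$, $f'$ of a $(\mu+1)$-wagon $U$ with a common vertex
$v$ whose class is not in $A_\mu$. We have to show that they lie in the same
$\mu$-wagon. This is clear if they belong to the same standard copy.

Otherwise $f\in E(\Pi_B)$ and $f'\in E(\Pi_{B'})$ with $B\ne B'$. Then $U$ has
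edges $h\in E(B)$ and $h'\in E(B')$ through $v$. For $\mu+1<m$ this is the last
assertion of Lemma~\ref{lem:stable}, and for $\mu+1=m$ it just says
$v\in V(B)\cap V(B')$. By (T2) in $\Pi_B$, $H$, and $\Pi_{B'}$, the edges
$f$, $h$, $h'$, $f'$ lie in one $\mu$-wagon.
\end{proof}

\subsection{The induction scheme}

Let $\RP(\vec g)$ be the following statement, which ranges over all
uniformities and all parameters.

\begin{quote}\it
For every partite $\vec g$-train and every number of colours there is a sound,
$g_0$-arboreal Ramsey system.
\end{quote}

For the empty sequence we regard it as true. We write $\circ$ for
concatenation and $(g)^a$ for the sequence with $a$ terms equal to $g$. In the
next two propositions $\vec g$ may be empty.

\begin{prop}\label{prop:two}
$\RP(\vec g)$ implies $\RP\bigl((2)\circ\vec g\bigr)$.
\end{prop}

\begin{prop}\label{prop:raise}
Suppose that $g\ge 2$ and that all terms of $\vec g$ exceed $g$. If
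$\RP\bigl((g)^a\circ\vec g\bigr)$ holds for every $a\ge 1$, then
$\RP\bigl((g+1)\circ\vec g\bigr)$ holds.
\end{prop}

They are proved in Sections~\ref{sec:ext} and~\ref{sec:raise}, and they combine
as in~\cite[\S10.3]{RR}.

\begin{cor}\label{cor:partite}
For $n\ge 2$, every partite hypergraph of girth greater than $n$ has an
$n$-arboreal partite Ramsey system for any number of colours.
\end{cor}

\begin{proof}
We show by induction on $g\ge 2$ that $\RP(\vec g)$ implies
$\RP\bigl((g)\circ\vec g\bigr)$ whenever all terms of $\vec g$ are at
least~$g$. For $g=2$ this is Proposition~\ref{prop:two}. To pass from $g$ to
$g+1$, apply the induction hypothesis $a$ times to obtain
$\RP\bigl((g)^a\circ\vec g\bigr)$, and then use Proposition~\ref{prop:raise}.
In particular, $\RP\bigl((n)\bigr)$ holds. A partite hypergraph of girth greater
than $n$ is an $(n)$-train with parameter~$(I)$.
\end{proof}

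\section{The extension process}\label{sec:ext}

Proposition~\ref{prop:two} rests on the following lemma, in which copies are
still allowed to overlap in entire wagons. The construction follows~\cite{NR87}
and~\cite[\S6 and \S11]{RR}.

\begin{lemma}\label{lem:ext}
If $\RP(\vec g)$ holds, then for every partite
$\bigl((2)\circ\vec g\bigr)$-train $F$ and every number of colours $r$ there is
a sound Ramsey system $(H,\ccH)$ such that $H$ is linear.
\end{lemma}

\begin{proof}
Write $\vec g=(g_1,\dots,g_{m-1})$ and let $(A_0,\dots,A_{m-1})$ be the
parameter of $F$. For $m=1$ the Hales--Jewett system works by
Fact~\ref{f:HJ}(a). So let $m\ge 2$.

\smallskip\noindent
\emph{Step 1. Turning wagons into edges.}
Let $W$ be the disjoint union of the $1$-wagons of $F$, and let $X=W^d$ carry
the Hales--Jewett system for $W$ and $r$ colours. By Fact~\ref{f:HJ}(a), $X$ is
linear and its edges meet only in classes from $A_0$. Order $I$, and order
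$V(F)$ class by class. Order each class of $W$ so that every wagon keeps its
order, and order $V(X)$ first by class and then lexicographically. By
Fact~\ref{f:HJ}(c) each embedding $\xi\colon W\to X$ of the system is increasing
on every $1$-wagon.

Take disjoint copies $F_\xi$ of $F$, one for each $\xi$. Extend the vertex set
of every $1$-wagon $U$ of $F_\xi$ by new vertices to a set $\widehat U$, with a
bijection $\widehat U\to V(X)$ that agrees with $\xi$ on~$U$. Different wagons
receive different new vertices, and these take the classes of their images.
Let $M$ be the $|V(X)|$-uniform hypergraph whose edges are all sets
$\widehat U$. Inserting the new vertices one wagon at a time, we can order
$V(M)$ so that all the bijections are increasing.

Group the edges of $M$ into $\mu$-wagons according to the $(\mu+1)$-wagons of
the disjoint union of the trains $F_\xi$. For $0\le\mu\le m-2$,
\begin{equation}\label{eq:leaves}
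	\text{$\Gamma_\mu(M)$ is the disjoint union of the graphs
	$\Gamma_{\mu+1}(F_\xi)$ with leaves attached.}
\end{equation}
Each new vertex lies in just one edge, so $M$ is a $\vec g$-train with parameter
$(A_1,\dots,A_{m-1})$.

\smallskip\noindent
\emph{Step 2. A stable Ramsey system for $M$.}
We run a partite construction for $M$ with $r^{|E(X)|}$ colours over the ordered
system. We keep every picture sound and $g_1$-stable with respect to its edges,
as picture zero is. In particular, every picture is a $\vec g$-train.

A vertex of a constituent $\Pi^e$ that is projected to the $j$th element of $e$
has the class of the $j$th vertex of $X$. So the projection determines the
class, and the parameter can be rewritten in terms of subsets of $e$. This
makes $\Pi^e$ a partite $\vec g$-train, to which $\RP(\vec g)$ applies. We
obtain a sound, $g_1$-arboreal Ramsey system for $\Pi^e$. By
Lemma~\ref{lem:sound} the next picture is sound, and by
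Lemma~\ref{lem:stable}(b) it is $g_1$-stable with respect to its edges.

The last picture $(N,\ccN)$ is thus a $\vec g$-train with
$\ccN\lra(M)_{r^{|E(X)|}}$, and it is $g_{\mu+1}$-stable with respect to its
$\mu$-wagons for all $0\le\mu\le m-2$.

\smallskip\noindent
\emph{Step 3. Turning edges back into wagons.}
The projection orders every edge of $N$. Insert a copy of $X$ into each edge
along the increasing bijection, which respects classes, and call the resulting
partite hypergraph $H'$. Its $1$-wagons are the inserted copies of $X$, and its
$(\mu+1)$-wagons correspond to the $\mu$-wagons of $N$, so that
$\Gamma_{\mu+1}(H')=\Gamma_\mu(N)$. As $X$ and $N$ are linear, so is $H'$.
It inherits (T2) from $X$ on level $0$ and from $N$ on the other levels.

Every copy of $M$ in $\ccN$ contains, for every $\xi$, a copy of the train
$F_\xi$ in $H'$. Let $\ccH$ be the family of all these copies and let
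$H\subseteq H'$ be its union. Then $H$ is linear and satisfies (T2).

To check stability, take a $g_{\mu+1}$-enlargement of $(H,\ccH)$ with respect to
the $(\mu+1)$-wagons, where $0\le\mu\le m-2$. For each $M'\in\ccN$ add to
$\Gamma_\mu(M')$ the new nodes and links of the copies of $F$ that came
from~$M'$. By~\eqref{eq:leaves} this is a $g_{\mu+1}$-enlargement of
$(N,\ccN)$. Its sum has girth greater than $2g_{\mu+1}$ and contains the sum of
the given enlargement. So $(H,\ccH)$ is sound.

Finally, take an $r$-colouring of $E(H)$ and extend it arbitrarily to $E(H')$.
Every edge of~$N$ now displays an $r$-colouring of $E(X)$, and all edges of some
$M'\in\ccN$ display the same one. Under this colouring some $\xi(W)$ is
monochromatic. Hence so is the copy of $F_\xi$ in~$M'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Given a partite $\bigl((2)\circ\vec g\bigr)$-train, run a partite construction
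over its Hales--Jewett system. Picture zero is sound and, by
Lemma~\ref{lem:zero}, $2$-arboreal. Any picture with these two properties is a
$\bigl((2)\circ\vec g\bigr)$-train by Fact~\ref{f:arb}, so
Lemma~\ref{lem:ext} supplies Ramsey systems for its constituents.
Lemma~\ref{lem:sound} and Lemma~\ref{lem:arb}(b) with $n=2$ show that the next
picture has both properties again. The last picture is as required.
\end{proof}

\section{Raising the girth}\label{sec:raise}

We now use the insight of~\cite[\S12.5 and \S12.6]{RR} that the history of a
partite construction endows each constituent with additional levels.

\begin{proof}[Proof of Proposition~\ref{prop:raise}]
Let $F$ be a partite $\bigl((g+1)\circ\vec g\bigr)$-train of height $m$ with
parameter $(A_0,\dots,A_{m-1})$. We run a partite construction over its
Hales--Jewett system $(G,\ccG)$ so that all pictures are sound and
$(g+1)$-arboreal, and all systems $(H_\beta,\ccH_\beta)$ are $g$-arboreal.
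The last picture then proves the proposition. Picture zero qualifies by
Lemma~\ref{lem:zero}.

Suppose that $\Pi_0,\dots,\Pi_\alpha$ have been constructed. Let $T$ be the
constituent of $\Pi_\alpha$ over $e=e_{\alpha+1}$, and let $\cW_0,\dots,\cW_m$
be its chain. By Lemma~\ref{lem:sound} and Lemma~\ref{lem:arb}(b) it suffices to
find a sound, $g$-arboreal Ramsey system $(H,\ccH)$ for $T$ with
$\gth(H)>g+1$.

\smallskip\noindent
\emph{Step 1. Refining the chain.}
For $\beta\le\alpha$, a \emph{$\beta$-block} is a copy of $\Pi_\beta$ in
$\Pi_\alpha$ reached by passing repeatedly to standard copies. No amalgamation
over $e$ has occurred yet, so each edge of $T$ lies in exactly one
$\beta$-block. Let $\cU_\beta$ be the partition of $E(T)$ in which two edges
are together if they lie in the same $\beta$-block and in the same $1$-wagon.
Then $\cU_\alpha=\cW_1$, and
\[
	\underbrace{\cW_0,\ \cU_0,\ \dots,\ \cU_{\alpha-1}}_{\text{inner levels}},\quad
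	\underbrace{\cW_1,\ \dots,\ \cW_{m-1}}_{\text{outer levels}},\quad \cW_m
\]
is a chain. The outer levels keep their parameter sets. To $\cW_0$ we assign the
empty set, and to $\cU_{\beta-1}$ the set of those classes in $A_0$ that occur
in $e\cap e_\beta$. Since $G$ is linear, each inner level receives a subset of
$A_0$ with at most one element.

We claim that $T$ is now a $\bigl((g)^{\alpha+1}\circ\vec g\bigr)$-train. Only
the inner levels need to be checked. The edges of $T$ in a $0$-block are
disjoint, which gives (T2) for $\cW_0$. Distinct parts of $\cU_{\beta-1}$ within
one part of $\cU_\beta$ lie in different $(\beta-1)$-blocks of one
$\beta$-block. Their common vertices therefore belong to the copy of $H_\beta$
in that block, and are projected into $e\cap e_\beta$. The class of such a
vertex is in $A_0$, because $\Pi_\alpha$ is sound. So (T2) holds.

If (T1) failed on an inner level, then Fact~\ref{f:lift} would give a cycle of
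length at most $g$ on some level, contained in one wagon of the next partition.
The level is not outer, since there the girth is too large, and it is not
$\cW_0$, whose parameter set is empty. So the cycle consists of parts of some
$\cU_{\beta-1}$ within one part of $\cU_\beta$. By the previous paragraph it
yields a cycle of length at most $g$ in $\ccH_\beta$ whose connectors have the
same class. This contradicts Fact~\ref{f:arb} and proves the claim.

\smallskip\noindent
\emph{Step 2. The gain.}
Apply $\RP\bigl((g)^{\alpha+1}\circ\vec g\bigr)$ to the refined train. We obtain
a sound, $g$-arboreal Ramsey system $(H,\ccH)$, and $H$ is a
$\bigl((g)^{\alpha+1}\circ\vec g\bigr)$-train.

Assume that $H$ has a cycle of at most $g+1$ edges, and apply
Fact~\ref{f:lift} to it. The resulting cycle is not on an outer level, where the
girth exceeds $g+1$. On an inner level the girth exceeds $g$, so it uses all
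connectors of the original cycle. By (T2) they all have the same class. This is
absurd, as two of them lie in a common edge. Hence $\gth(H)>g+1$.

Finally, forget the additional partitions. Two distinct edges in a common
$1$-wagon are separated on some last inner level, so by (T2) on that level they
meet only in classes from~$A_0$. The outer levels are unaffected. Thus
$(H,\ccH)$ is also sound for the original chain of~$T$.
\end{proof}

\section{The last partite construction}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ has at most one edge, take $H=F$ and $\ccH=\{F\}$. So let $F$ have at
least two edges. We may assume that it has no isolated vertices, since these
can be restored at the end by giving each copy its own. We may also assume
$n\ge g$.

Put $\gamma=1/(g-1)$, order $V(F)$, and run a partite construction over the
ordered system, keeping every picture $(n,\gamma)$-arboreal. Picture zero
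qualifies by Lemma~\ref{lem:zero}. By Corollary~\ref{cor:partite} and
Lemma~\ref{lem:arb}(a), the construction can continue as long as the
constituents have girth greater than $n$.

This holds in every $(n,\gamma)$-arboreal picture. Indeed, let
$f_1v_1\ldots f_sv_s$ be a cycle with $s\le n$ in a constituent, and complete
its edges to a forest. By Fact~\ref{f:cycle}(b) some member contains
$v_{t-1}$, $v_t$, $v_{t+1}$ for some $t$, and by Fact~\ref{f:cycle}(a) it has
both $f_t$ and $f_{t+1}$ as edges. But these two edges have the same
projection, whereas $\psi$ is injective on every member.

The last picture $(H,\ccH)$ is therefore an $(n,\gamma)$-arboreal Ramsey system
for $F$. Since $\gamma(g-2)<1$, it is $g$-arboreal, and Fact~\ref{f:arb} gives
$\gth(H)>g$. Moreover, every selection with two members is a forest. So
Fact~\ref{f:cycle}(a) shows that the copies in $\ccH$ are induced, and that
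copies with different indices are different subhypergraphs.
\end{proof}

Theorem~\ref{thm:girth} is contained in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Theorem~\ref{thm:main} with $g=2$ and with $n+2^n$ in place of $n$. We may
assume that $H$ is the union of $\ccH$. Given a set $S$ of at most $n$ vertices,
choose for every vertex of $S$ and every edge inside $S$ a copy in $\ccH$
containing it. These copies extend to a forest in $\ccH$. Its union is a
subhypergraph of $H$ containing $H[S]$, so $H[S]$ is induced in it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFMY}
C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis,
\emph{On the desirability of acyclic database schemes},
J. ACM \textbf{30} (1983), 479--513.

\bibitem{BKT}
R.~Bourneuf, A.~Kiladjian, and S.~Thomass\'e,
\emph{Ramsey obstructions to disambiguation}, arXiv:2609.16359.

\bibitem{EH}
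P.~Erd\H{o}s and A.~Hajnal,
\emph{On chromatic number of graphs and set-systems},
Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{HJ}
A.~W.~Hales and R.~I.~Jewett,
\emph{Regularity and positional games},
Trans. Amer. Math. Soc. \textbf{106} (1963), 222--229.

\bibitem{NR81}
J.~Ne\v{s}et\v{r}il and V.~R\"odl,
\emph{Simple proof of the existence of restricted Ramsey graphs by means of a
partite construction}, Combinatorica \textbf{1} (1981), 199--202.

\bibitem{NR87}
J.~Ne\v{s}et\v{r}il and V.~R\"odl,
\emph{Strong Ramsey theorems for Steiner systems},
Trans. Amer. Math. Soc. \textbf{303} (1987), 183--192.

\bibitem{Ramsey}
F.~P.~Ramsey, \emph{On a problem of formal logic},
Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{R}
Chr.~Reiher, \emph{Graphs of large girth}, arXiv:2403.13571.

\bibitem{RR}
Chr.~Reiher and V.~R\"odl, \emph{The girth Ramsey theorem}, arXiv:2308.15589.

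\bibitem{RRS}
Chr.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{Unavoidable subgraphs in Ramsey graphs}, arXiv:2502.09830.

\bibitem{RRu}
V.~R\"odl and A.~Ruci\'nski,
\emph{Threshold functions for Ramsey properties},
J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\end{thebibliography}

\end{document}
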